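\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Res}{Res}
\newcommand{\sEnd}{\underline{\operatorname{End}}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Irreducible representations of affine group superschemes]
{A short proof of the Galois classification of irreducible representations of affine group superschemes}
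\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Hayashi on irreducible representations of affine group superschemes over a field of characteristic not two. The criteria for the endomorphism algebra and superalgebra to be central come from one dimension count, which needs no structure theory of simple superalgebras and no separation into parity types. The results on quasi-reductive supergroups are read off from the highest weight line.
\end{abstract}

\maketitle

\section{Introduction}

Loewy described the real irreducible representations of a group by means of the complex ones and their conjugates in \cite{Loewy}. For reductive groups over more general fields, Borel and Tits attached a second Galois cohomology class to each Galois invariant irreducible representation (\cite[Section 12]{BT}), and Tits classified the irreducible representations by Galois orbits and determined their endomorphism algebras (\cite{Tits}). The behavior of simple objects under field extension is also classical for modules and comodules; see \cite[Theorem 1]{HV} and \cite[Section 3]{Blume} for modern accounts.

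Hayashi carried this theory over to the super setting in \cite{H}. He later axiomatized its ungraded part in \cite{H2}, where infinite Galois extensions are reached through systems of categories over the finite subextensions. Sahi, Salmasian, and Serganova treated real Lie superalgebras in \cite{SSS}, using the ten real division superalgebras. The purpose of this paper is to prove both main theorems of \cite{H} in full generality with fewer tools.

Let $F$ be a field of characteristic not two, $K$ a separable closure of $F$, and $\Gamma=\Gal(K/F)$. We write $\End$ for the algebra of even endomorphisms and $\sEnd$ for the superalgebra of all endomorphisms. The remaining notation is in Section \ref{sec:notation}. The first theorem is \cite[Theorem 1.2]{H}:

\begin{thm}[Theorem \ref{thm:bijection}, Corollary \ref{cor:central}, Proposition \ref{prop:restriction}]\label{thmA}
Let $\bG$ be an affine group superscheme over $F$.
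\begin{enumerate}
\item There is a bijection $\Gamma\backslash\Irr\bG_K\to\Irr\bG$, $V\mapsto V_F$, which commutes with the parity change $\Pi$.
\item Let $V\in\Irr\bG_K$.
\begin{enumerate}
\item[(i)] The algebra $\End_{\bG}(V_F)$ (resp.\ the superalgebra $\sEnd_{\bG}(V_F)$) is central if and only if $\End_{\bG_K}(V)=K$ and every Galois twist of $V$ is isomorphic to $V$ (resp.\ to $V$ or $\Pi V$).
\item[(ii)] Assume that the even center $F'$ of $\sEnd_{\bG}(V_F)$ is separable over $F$. Then there is an $F$-embedding $F'\hookrightarrow K$ for which
\[V_F=\Res_{F'/F}V_{F'},\qquad \sEnd_{\bG}(V_F)=\sEnd_{\bG_{F'}}(V_{F'}).\]
The latter superalgebra is central over $F'$.
\end{enumerate}
\end{enumerate}
\end{thm}

As in Loewy's scheme, we take $V_F$ to be an $F$-subspace of $V$. Part (1) then follows by the classical descent argument, and (ii) amounts to saying that $F'$ acts on this subspace by scalars. The interaction of parity and inseparability occurs in (i). It is handled in \cite[Lemma 3.23]{H} by describing the endomorphism superalgebra in the cases $V\cong\Pi V$ and $V\not\cong\Pi V$ separately, with the help of Wall's structure theory \cite{Wall} and the vanishing of $\Br(K)$. We observe instead that the commutator proof of the Noether--Jacobson theorem works unchanged for division superalgebras. This leads to the formula
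\[[F':F]=\#(\text{orbit of $V$ up to parity change})\cdot\dim_K\End_{\bG_K}(V)\]
and to its ungraded counterpart (Theorem \ref{thm:degree}). Part (i) is the case of degree one. The whole proof uses only Schur's lemma, the elementary properties of semisimple objects, local finiteness of comodules, and Galois descent of subspaces.

The second theorem is \cite[Theorem 1.7]{H}. Its statement involves Shibata's bijection between $\Irr_\Pi\bG_K$ and a set $X^\flat$ of highest weights, which we recall in Section \ref{sec:hw}.

\begin{thm}[Corollary \ref{cor:qred}, Theorem \ref{thm:cocycle}]\label{thmB}
Let $\bG$ be a quasi-reductive algebraic supergroup over $F$ with even part $G$. Let $H\subset G$ be a maximal torus, and $\bB'\subset\bG_K$ a BPS-subgroup containing $H_K$. Assume that
\begin{enumerate}
\item[(i)] for every $\sigma\in\Gamma$, some $w_\sigma\in G(K)$ normalizing $H_K$ satisfies ${}^\sigma\bB'=w_\sigma\bB'w_\sigma^{-1}$;
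\item[(ii)] $H$ fixes no nonzero odd vector of the Lie superalgebra of $\bG$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item Each fiber of $\Gamma\backslash\Irr\bG_K\to\Gamma\backslash\Irr_\Pi\bG_K$ has two elements.
\item Shibata's bijection carries the Galois action on $\Irr_\Pi\bG_K$ to Tits' $\ast$-action on $X^\flat$.
\item An element of $\Irr\bG_K$ is fixed by $\Gamma$ if and only if its highest weight is fixed by the $\ast$-action.
\item We have $\Hom_{\bG}(W,\Pi W)=0$ for all $W\in\Irr\bG$.
\item Let $\lambda\in X^\flat$ be fixed by the $\ast$-action. Let $V$ and $L$ be irreducible representations of $\bG_K$ and $G_K$ of highest weight $\lambda$. Then $\End_{\bG}(V_F)\cong\End_G(L_F)$. The Brauer class of this algebra is inverse to the Borel--Tits class of $V$, and also to that of $L$. For a locally constant choice of $w_\sigma$, both Borel--Tits classes are represented by
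\[\beta_\lambda(\sigma,\tau)=\lambda\bigl(w_{\sigma\tau}^{-1}\,\sigma(w_\tau)\,w_\sigma\bigr).\]
\end{enumerate}
\end{thm}

In \cite[Section 4.2]{H}, the Brauer class is found by forming an auxiliary central simple superalgebra, descending a group action to its simple supermodule, and inverting in the Brauer--Wall group. The cocycle is then computed in \cite[Section 5.2]{H} by following twists through induced representations. We replace the first step with one identity on a multiplicity space, a device familiar from Clifford theory. We replace the second with evaluation on a highest weight vector. That idea goes back to \cite[Section 12]{BT}, and a related multiplicity one principle for Harish-Chandra modules appears in \cite{H2}. The expression for $\beta_\lambda$ is the one in \cite[Section 5.2]{H}.

The two theorems are thus Hayashi's, and the individual devices are classical; our contribution is the shorter route. We do not revisit the further computations of \cite{H} on Brauer--Wall invariants, odd reflections, and queer supergroups.

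\section{Notation}\label{sec:notation}

Let $\bG$ be an affine group superscheme over $F$ with Hopf superalgebra $F[\bG]$. For a field $E\supset F$, put $\bG_E=\bG\otimes_FE$. A representation of $\bG_E$ is a vector superspace $V$ over $E$ with an even $E$-linear coaction $V\to V\otimes_FF[\bG]$. The same coaction makes $V$ a representation $\Res_{E/F}V$ of $\bG$, whose subrepresentations we call the $F$-subrepresentations of $V$. The parity change $\Pi V$ has the opposite grading and the same coaction. We write $\Irr\bG$ for the set of isomorphism classes of irreducible representations, and $\Irr_\Pi\bG$ for its quotient by $\Pi$.

An intertwiner is a linear map commuting with the coactions. Homomorphisms and isomorphisms are even intertwiners. The intertwiners from $V$ to itself form a superalgebra $\sEnd(V)$ with even part $\End(V)$. The even center of a superalgebra is the set of even elements commuting with all elements. A superalgebra is central if its even center is the base field, and it is a division superalgebra if its nonzero homogeneous elements are invertible.

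For a representation $V$ of $\bG_K$ and $\sigma\in\Gamma$, the Galois twist is ${}^\sigma V=V\otimes_{K,\sigma}K$. By a $\sigma$-isomorphism we mean an even $\sigma$-semilinear bijection commuting with the coactions. The map $v\mapsto v\otimes1$ is a $\sigma$-isomorphism $V\to{}^\sigma V$, so a $\sigma$-isomorphism $V\to U$ exists exactly when $U\cong{}^\sigma V$. If $W$ is a representation of $\bG$, then $1\otimes\sigma$ is a $\sigma$-automorphism of $W\otimes K=W\otimes_FK$. We denote it by $\sigma$.

The following standard facts will be used freely.
\begin{itemize}
\item Every representation is the union of its finite dimensional subrepresentations. Hence irreducible representations are finite dimensional, and every nonzero representation contains one.
\item A nonzero homogeneous intertwiner between irreducible representations is bijective (Schur's lemma).
\item A sum of irreducible subrepresentations $U_i$ is the direct sum of some of them. Its subrepresentations are direct summands, and each of its irreducible subrepresentations or quotients is isomorphic to some $U_i$.
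\item A $\Gamma$-stable $K$-subspace $N\subset W\otimes K$ equals $(N\cap W)\otimes K$ (\cite[AG 14.1]{Borel}).
\end{itemize}

\section{Galois orbits and centers}

In this section we prove Theorem \ref{thmA}.

\subsection{The bijection}

For an irreducible representation $V$ of $\bG_K$, let $V_F\subset V$ be an irreducible $F$-subrepresentation. Since $V=\sum_{c\in K^\times}cV_F$ is a sum of copies of $V_F$, the isomorphism class of $V_F$ does not depend on the choice. Multiplication gives a surjective homomorphism
\[m\colon V_F\otimes K\to V.\]

\begin{thm}\label{thm:bijection}
The assignment $V\mapsto V_F$ induces a bijection $\Gamma\backslash\Irr\bG_K\to\Irr\bG$ commuting with $\Pi$.
\end{thm}

\begin{lem}\label{lem:twists}
The representation $V_F\otimes K$ is a finite direct sum of Galois twists of $V$, and every twist occurs.
\end{lem}

\begin{proof}
Take an irreducible subrepresentation $U\subset V_F\otimes K$. The sum $\sum_\sigma\sigma(U)$ is $\Gamma$-stable, so it comes from a nonzero subrepresentation of $V_F$. It is therefore all of $V_F\otimes K$. This proves the assertion with $U$ in place of $V$, and the quotient $V$ is one of the twists of $U$.
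\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bijection}]
The assignment commutes with $\Pi$ by definition. It is constant on orbits because $V$ and ${}^\sigma V$ are isomorphic over $F$. By Lemma \ref{lem:twists}, $V_F$ determines the orbit of $V$. Finally, given $W\in\Irr\bG$, let $V$ be an irreducible quotient of $W\otimes K$. The map $W\to V$ is nonzero since its image spans $V$, so $W\cong V_F$.
\end{proof}

\subsection{The degree of the center}

Fix an irreducible representation $V$ of $\bG_K$. Let $Z$ be the center of $\End_{\bG}(V_F)$, and $F'$ the even center of $\sEnd_{\bG}(V_F)$. By Schur's lemma, both are finite field extensions of $F$.

\begin{thm}\label{thm:degree}
Let $r$ and $r'$ be the cardinalities of the $\Gamma$-orbits of $V$ in $\Irr\bG_K$ and in $\Irr_\Pi\bG_K$, and put $e=\dim_K\End_{\bG_K}(V)$. Then
\[[Z:F]=re,\qquad [F':F]=r'e.\]
\end{thm}

We need the following lemma. Its proof is the usual one for the Noether--Jacobson theorem (cf.\ \cite[(15.11)]{Lam}), applied to homogeneous elements.

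\begin{lem}\label{lem:NJ}
Let $D$ be a finite dimensional division superalgebra over $K$. Then every even element of $D$ is purely inseparable over $K$ and commutes with all of $D$.
\end{lem}

\begin{proof}
For $x$ even, $K[x]$ is a finite field extension of $K$, hence purely inseparable. In characteristic zero we are done. In characteristic $p$, choose a power $q$ of $p$ such that the $q$th power of every even element lies in $K$.

Fix an even $x$ and put $\delta(y)=xy-yx$. This derivation preserves parity, and $\delta^q(y)=x^qy-yx^q=0$. If $\delta\neq0$, there is thus a homogeneous $y$ with $u=\delta(y)\neq0$ and $\delta(u)=0$. The element $t=xyu^{-1}$ is even and satisfies $\delta(t)=x$, that is, $xtx^{-1}=t+1$. Taking $q$th powers gives $t^q=t^q+1$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
Intertwiners and centers are defined by linear equations, so they commute with field extension. Hence $F'\otimes K$ is the even center of $\sEnd(V_F\otimes K)$. Write $V_F\otimes K=\bigoplus_iU_i$ as in Lemma \ref{lem:twists}. A central element commutes with the projections to the $U_i$. Thus $F'\otimes K$ consists of the tuples $(z_i)\in\prod_i\End(U_i)$ such that
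\begin{equation}\label{eq:center}
z_j=fz_if^{-1}\quad\text{for every nonzero homogeneous intertwiner }f\colon U_i\to U_j.
\end{equation}
Such an $f$ exists exactly when $U_i$ and $U_j$ agree in $\Irr_\Pi\bG_K$. This divides the indices into $r'$ classes.

Pick one index $i$ in each class. A solution of \eqref{eq:center} is determined by these $z_i$. They may also be prescribed arbitrarily. Indeed, $z_i$ commutes with $\sEnd(U_i)$ by Lemma \ref{lem:NJ}, so $z_j=fz_if^{-1}$ is independent of $f$; and for $g\colon U_j\to U_k$ nonzero and homogeneous we get $gz_jg^{-1}=(gf)z_i(gf)^{-1}=z_k$. Each $U_i$ is a twist of $V$, so $\dim_K\End(U_i)=e$. Therefore $[F':F]=r'e$.

The same count with even intertwiners only has $r$ classes and gives $[Z:F]=re$.
\end{proof}

\begin{cor}\label{cor:central}
We have $Z=F$ if and only if $r=e=1$, and $F'=F$ if and only if $r'=e=1$. This is Theorem \ref{thmA} (2) (i).
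\end{cor}

\subsection{Reduction to the central case}

\begin{prop}\label{prop:restriction}
Assume that $F'/F$ is separable. Then $F'$ acts on $V_F\subset V$ by scalars, through an $F$-embedding $\iota\colon F'\hookrightarrow K$. Theorem \ref{thmA} (2) (ii) holds for this embedding.
\end{prop}

\begin{proof}
Let $z\in F'$. The kernel of $m\colon V_F\otimes K\to V$ is a direct summand, so the central element $z\otimes1$ preserves it. Hence $z\otimes1$ induces an element $\iota(z)\in\End_{\bG_K}(V)$ extending $z$, and $\iota$ is a homomorphism of $F$-algebras. Now $\iota(z)$ is separable over $K$ by assumption and purely inseparable by Lemma \ref{lem:NJ}. Thus $\iota(z)\in K$.

Identify $F'$ with $\iota(F')$. Then $V_F$ is an $F'$-subrepresentation of $V$, and it is irreducible because it is so over $F$. By definition, it is therefore $V_{F'}$. Its $F'$-linear intertwiners form the centralizer of $F'$ in $\sEnd_{\bG}(V_F)$. This is the whole superalgebra, whose even center is $F'$.
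\end{proof}

This completes the proof of Theorem \ref{thmA}. The next two remarks are not needed later.

\begin{rem}
Replacing $V$ with ${}^\sigma V$ replaces $\iota$ with $\sigma\circ\iota$. So one may also fix any embedding first and then choose $V$ in its orbit accordingly, as in \cite[Proposition 3.27]{H}. The two choices cannot be made independently. For example, let $F=\bQ$, $E=\bQ(\sqrt[3]{2})$, and $\bG=\Res_{E/\bQ}\mathrm{GL}_1$. Let $V$ be the character given by an embedding $j\colon E\to K$. Then $V_F\cong E$ and $F'\cong E$, but $V$ is not defined over the image of any embedding other than $j$.
\end{rem}

\begin{rem}
The field $\iota(F')$ is the fixed field of the stabilizer $\Gamma_V$ of $V$ in $\Irr_\Pi\bG_K$ (see \cite[Corollary 3.28]{H} for $F$ perfect). Indeed, Corollary \ref{cor:central} over $F'$ gives $e=1$ and $\Gal(K/F')\subset\Gamma_V$. Both groups have index $r'$ by Theorem \ref{thm:degree}.
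\end{rem}

\section{The Brauer class of $\End_{\bG}(V_F)$}

We use the isomorphism $\Br(F)\cong H^2(\Gamma,K^\times)$ of \cite[Chapter X, \S5]{Serre}, which is also the one used in \cite[Section 4.1]{H}. It has the following description. Let $A$ be an $F$-algebra with $A\otimes K=\End_K(P)$, where $0<\dim_KP<\infty$. Then $A$ is central simple. Suppose that $t_\sigma$ $(\sigma\in\Gamma)$ are $\sigma$-semilinear bijections of $P$ commuting with $A$, and that $\sigma\mapsto t_\sigma(f)$ is locally constant for each $f\in P$. Then
\[t_\sigma t_\tau=a(\sigma,\tau)\,t_{\sigma\tau}\]
for a continuous 2-cocycle $a$, and $[A]$ corresponds to $[a]$. In fact, the matrices of the $t_\sigma$ in a basis of $P$ give the $\mathrm{PGL}$-valued 1-cocycle defining $A$, and $a$ is its coboundary.

\begin{cons}\label{cons:BT}
Let $V\in\Irr\bG_K$ be fixed by $\Gamma$, with $\End_{\bG_K}(V)=K$. Choose $\sigma$-automorphisms $\Phi_\sigma$ of $V$ such that $\sigma\mapsto\Phi_\sigma v$ is locally constant for some nonzero $v\in V$. Then
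\[\Phi_\sigma\Phi_\tau=c(\sigma,\tau)\,\Phi_{\sigma\tau}\]
with $c(\sigma,\tau)\in K^\times$. The function $c$ is the Borel--Tits cocycle, and its class is the Borel--Tits class of $V$.

Such a choice is always possible. Embed $V$ in $V_F\otimes K$, where it is stable under an open subgroup $\Gamma_1$. Choose $\Phi_s$ for representatives $s$ of $\Gamma/\Gamma_1$, and put $\Phi_{s\tau}=\Phi_s\circ\tau$ for $\tau\in\Gamma_1$.
\end{cons}

\begin{prop}[{cf.\ \cite[Theorem 4.10 (1)]{H}}]\label{prop:BT}
For any such choice, $c$ is a continuous 2-cocycle, and $[\End_{\bG}(V_F)]=[c]^{-1}$.
\end{prop}

\begin{proof}
Put $A=\End_{\bG}(V_F)$ and $P=\Hom_{\bG_K}(V,V_F\otimes K)$. By Lemma \ref{lem:twists}, $V_F\otimes K$ is a direct sum of copies of $V$, so $A\otimes K=\End(V_F\otimes K)=\End_K(P)$. The maps
\[t_\sigma(f)=\sigma\circ f\circ\Phi_\sigma^{-1}\qquad(f\in P)\]
are $\sigma$-semilinear bijections of $P$ commuting with $A$. An element of $P$ is determined by its value at any nonzero vector, and $t_\sigma(f)$ sends $\Phi_\sigma v$ to $\sigma(f(v))$. Hence $t_\sigma(f)$ is locally constant in $\sigma$. Finally,
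\[t_\sigma t_\tau(f)=\sigma\tau\circ f\circ(\Phi_\sigma\Phi_\tau)^{-1}=c(\sigma,\tau)^{-1}\,t_{\sigma\tau}(f).\qedhere\]
\end{proof}

\section{Quasi-reductive supergroups}

From now on we work under the hypotheses of Theorem \ref{thmB}. In particular, $\bG$ is of finite type and $G$ is connected reductive.

\subsection{Highest weights}\label{sec:hw}

Let $X$ be the character group of $H_K$, and $\Delta\subset X$ the set of nonzero weights of the Lie superalgebra of $\bG_K$. The BPS-subgroup $\bB'$ (a Borel super-subgroup in \cite[Section 3.3]{Shibata}) is attached to a homomorphism $\gamma\colon\bZ\Delta\to\bR$ which vanishes at no root. The sign of $\gamma$ divides $\Delta$ into $\Delta^+$ and $\Delta^-$, and $\bB'$ corresponds to the weights $\Delta^-\cup\{0\}$. Its even part $B'$ is a Borel subgroup of $G_K$. We write $\mu\leq\lambda$ if $\lambda-\mu\in\bZ_{\geq0}\Delta^+$.

The only result on quasi-reductive supergroups that we quote is the split classification to which Theorem \ref{thmB} refers. Under hypothesis (ii), the Cartan subgroup of $\bG_K$ is the torus $H_K$, and the classification reads as follows.

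\begin{thm}[{\cite[Theorem 4.12, Proposition 4.15]{Shibata}}; see also {\cite[Theorem 5.2 and its proof]{Shibata2}}]\label{thm:Shibata}
Every irreducible representation $V$ of $\bG_K$ has a greatest weight $\lambda$, and its weight space $V_\lambda$ is one dimensional. The assignment $V\mapsto\lambda$ is a bijection from $\Irr_\Pi\bG_K$ onto a set $X^\flat$ of dominant weights of $G_K$.
\end{thm}

Hypothesis (i) gives ${}^\sigma B'=w_\sigma B'w_\sigma^{-1}$, so Tits' $\ast$-action on $X$ is
\[\sigma\ast\mu=w_\sigma^{-1}({}^\sigma\mu).\]
This action preserves $\Delta$, and by (i) it preserves $\Delta^-$. Hence it preserves $\Delta^+$ and the order $\leq$.

The image of $w_\sigma$ in the Weyl group is determined by ${}^\sigma B'$, so it is locally constant in $\sigma$. Fixing one lift of each element of the Weyl group, we may and do assume that $w_\sigma$ is locally constant. The element
\[h_{\sigma,\tau}=w_{\sigma\tau}^{-1}\,\sigma(w_\tau)\,w_\sigma\]
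normalizes both $H_K$ and $B'$, so it lies in $H(K)$.

\subsection{The Galois action}

A $\sigma$-isomorphism $\Phi\colon V\to U$ commutes with the coactions. Therefore
\begin{equation}\label{eq:semilinear}
\Phi(gv)=\sigma(g)\Phi(v)\quad(g\in G(K),\ v\in V),\qquad \Phi(V_\mu)=U_{{}^\sigma\mu}\quad(\mu\in X).
\end{equation}

\begin{prop}\label{prop:parameters}
Attach to $V\in\Irr\bG_K$ its highest weight $\lambda$ and the parity $\epsilon$ of the line $V_\lambda$. This is a bijection $\Irr\bG_K\cong X^\flat\times\bZ/2\bZ$, under which
\[\Pi(\lambda,\epsilon)=(\lambda,\epsilon+1),\qquad{}^\sigma(\lambda,\epsilon)=(\sigma\ast\lambda,\epsilon).\]
\end{prop}

\begin{proof}
The first formula is clear, and with Theorem \ref{thm:Shibata} it gives the bijectivity. Let $\Phi\colon V\to{}^\sigma V$ be a $\sigma$-isomorphism. By \eqref{eq:semilinear}, the even bijection $w_\sigma^{-1}\circ\Phi$ maps $V_\mu$ onto $({}^\sigma V)_{\sigma\ast\mu}$ for every $\mu$. The second formula follows because the $\ast$-action preserves the order.
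\end{proof}

\begin{cor}\label{cor:qred}
Assertions (1)--(4) of Theorem \ref{thmB} hold.
\end{cor}

\begin{proof}
Assertions (1)--(3) are immediate from the two formulas. These also show that $\Pi V$ is never a twist of $V$. Hence $\Pi V_F\not\cong V_F$ by Theorem \ref{thm:bijection}, and Schur's lemma gives (4).
\end{proof}

\begin{thm}\label{thm:cocycle}
Let $\lambda$, $V$, and $L$ be as in Theorem \ref{thmB} (5). Then $\beta_\lambda$ is a Borel--Tits cocycle of both $V$ and $L$. The division algebras $\End_{\bG}(V_F)$ and $\End_G(L_F)$ are isomorphic, and their class is $[\beta_\lambda]^{-1}$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:parameters}, $V$ is fixed by $\Gamma$. An endomorphism of $V$ acts by a scalar on the line $V_\lambda$, so it is that scalar by Schur's lemma. Thus Construction \ref{cons:BT} applies.

Choose a nonzero $v\in V_\lambda$. Both $w_\sigma$ and any $\sigma$-automorphism $\Phi_\sigma$ of $V$ send $v$ to a nonzero vector in the line of weight $w_\sigma\lambda={}^\sigma\lambda$. Rescale $\Phi_\sigma$ so that $\Phi_\sigma v=w_\sigma v$. This vector is locally constant in $\sigma$, and \eqref{eq:semilinear} gives
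\[\Phi_\sigma\Phi_\tau v=\Phi_\sigma(w_\tau v)=\sigma(w_\tau)w_\sigma v=w_{\sigma\tau}h_{\sigma,\tau}v=\lambda(h_{\sigma,\tau})\,\Phi_{\sigma\tau}v.\]
Hence $c=\beta_\lambda$, and $[\End_{\bG}(V_F)]=[\beta_\lambda]^{-1}$ by Proposition \ref{prop:BT}.

Regarded as a purely even supergroup, $G$ satisfies the hypotheses of Theorem \ref{thmB} with $H$, $B'$, and the same $w_\sigma$. The argument above therefore applies to $L$, placed in even degree, and yields the same cocycle $\beta_\lambda$. Central division algebras with the same Brauer class are isomorphic, so $\End_{\bG}(V_F)\cong\End_G(L_F)$.
\end{proof}

\end{document}
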